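\documentclass[12pt]{amsart}

\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\hDer}{\mathrm{hDer}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\PL}{\mathrm{PreLie}}
\newcommand{\CPL}{\mathrm{ComPreLie}}
\newcommand{\PPL}{\mathrm{PoisPreLie}}
\newcommand{\FMan}{\mathrm{FMan}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Mm}{\mathcal{M}}
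\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\tr}{\triangleright}
\newcommand{\rt}{\mathrm{root}}

\begin{document}

\title{Graph complexes and deformations of the $\mathrm{FMan}$ operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The operad $\mathrm{FMan}$ governs the product and the Lie bracket of vector fields on an $F$-manifold. It has a cubic relation, so Koszul duality does not give access to its deformation theory. We prove that the differential graded Lie algebra of homotopy derivations of $\mathrm{FMan}$ is quasi-isomorphic to that of the Poisson operad with a bracket of degree $1$. More generally, placing the bracket of $\mathrm{FMan}$ in degree $-n$ yields the homotopy derivations of the $n$-Poisson operad. Together with theorems of Willwacher, this expresses the whole deformation cohomology of $\mathrm{FMan}$ through Kontsevich's graph complex. For $n=2$, the infinitesimal homotopy automorphisms are the Grothendieck--Teichm\"uller Lie algebra and two rescalings. It also follows that $\mathrm{PreLie}$ is the only nontrivial deformation of $\mathrm{FMan}$. To prove this, we replace $\mathrm{FMan}$ by a quadratic differential graded operad of decorated hypertrees, which gives an explicit cofibrant resolution. We then show that the deformation complex reduces to the roots of the hypertrees.
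\end{abstract}

\maketitle

\section*{Introduction}

$F$-manifolds (or weak Frobenius manifolds) occur in singularity theory, quantum cohomology and deformation theory, see \cite{HM,Mer}. Their vector fields carry a commutative product and a Lie bracket, tied together by the cubic identity of Hertling and Manin. The problem of understanding the corresponding operad $\FMan$ was raised by Manin \cite{Man}. Dotsenko \cite{Dot} proved that $\FMan$ is an associated graded of the operad $\PL$, just as the Poisson operad is an associated graded of the associative operad. He also listed, with a sketch of proof, the generators of a minimal model of the underlying shuffle operad. Laubie \cite{Lau} then realized $\FMan$ as the cohomology of a differential graded operad of hypertrees, and deduced Dotsenko's conjecture that $\FMan$ embeds in $\CPL$.

On the Poisson side of this analogy, the central results concern deformation theory. Willwacher \cite{Wil} showed that the homotopy derivations of the operad $\Pois_n$, whose bracket has degree $1-n$, are governed by Kontsevich's graph complex $\GC_n$, and that for $n=2$ they recover the Grothendieck--Teichm\"uller Lie algebra $\grt_1$. On the other side, Dotsenko and Khoroshkin \cite{DK} showed that $\PL$ has no homotopy derivations besides rescaling. To our knowledge, neither the homotopy derivations of $\FMan$ nor the differential of a cofibrant resolution have been determined. We determine both. Write $\FMan_n$ for the version of $\FMan$ whose bracket has degree $1-n$, so that $\FMan=\FMan_1$, and write $\hDer$ for the differential graded (dg) Lie algebra of homotopy derivations. Our main result is the following:

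\begin{thm*}[Th.~\ref{thm:main}]
For every integer $n$, the dg Lie algebras $\hDer(\FMan_{n+1})$ and $\hDer(\Pois_n)$ are quasi-isomorphic.
\end{thm*}

Note the shift of the index: $\FMan_{n+1}$ maps onto $\Pois_{n+1}$, but it has the deformation theory of $\Pois_n$. With Willwacher's theorems, we obtain:

\begin{thm*}[Cor.~\ref{crl:GC}, \ref{crl:grt} and \ref{crl:unique}]
Up to one rescaling class and degree shifts, the cohomology of $\hDer(\FMan)$ is the non-unital symmetric algebra on $H(\GC_0)$, the loop classes and a second rescaling class. There is an isomorphism of Lie algebras
$$H^0(\hDer(\FMan_3))\cong\K\oplus(\grt_1\rtimes\K).$$
Every formal deformation of $\FMan$ is induced from its deformation to $\PL$.
\end{thm*}

The proof goes through an explicit notion of homotopy $F$-manifold algebra:

\begin{thm*}[Th.~\ref{thm:res} and \ref{thm:coh}]
The operad $\FMan$ is quasi-isomorphic to the quadratic dg operad $\PPL$ of Definition~\ref{dfn:S}. It has a cofibrant resolution $\Omega\Qq^*$, where $\Qq$ is the dg operad of Definition~\ref{dfn:Q}.
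\end{thm*}

We do not use the theorems of \cite{Dot,Lau} to prove this, and we recover from it Laubie's embedding and Dotsenko's dimension formula. Several ideas are nevertheless borrowed. Resolving $\FMan$ by making the pre-Lie product bound a symmetric operation is Laubie's idea, and $\PPL$ is a quotient of his operad $\mathrm{dgComGreg}$. The proof of Theorem~\ref{thm:res} follows the strategy of Chapoton and Livernet \cite{CL} for $\PL$. Our filtration arguments are in the style of \cite{Wil,DK}. The first link between homotopy Gerstenhaber algebras and $F$-manifolds was found by Merkulov \cite{Mer}, and a similar shift of index is known for oriented graph complexes \cite{WilOr}.

\medskip
\paragraph*{\textbf{Organization of the paper}} Section~\ref{sec:prelim} fixes the conventions. Section~\ref{sec:S} introduces $\PPL$ and describes it by decorated hypertrees. In Section~\ref{sec:res}, we resolve this operad and identify its cohomology with $\FMan$. This gives a deformation complex made of hypertrees with two kinds of vertices, the inputs and the copies of a Maurer--Cartan element $\alpha$. In Section~\ref{sec:roots}, we show that the inputs may be assumed to be roots. In Section~\ref{sec:alpha}, we remove $\alpha$. The last section contains the main theorem and its consequences.

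\section{Shifted Poisson operads and homotopy derivations}\label{sec:prelim}

The ground field $\K$ has characteristic $0$, and differentials have degree $1$. Our reference for operads is \cite{LV}. Identities are written for arguments of degree $0$ and extended by the Koszul sign rule. We denote by $X$ the singleton species. We denote by $\Sigma$ the operadic suspension for which an $\Oo$-algebra structure on $A$ is a $\Sigma\Oo$-algebra structure on $A[1]$. It raises the degree of binary operations by $1$, and exchanges symmetric and skew-symmetric ones.

\begin{dfn}
Consider a commutative associative product $c(x,y)=xy$ of degree $0$, and a bracket $l$ of degree $1-n$ satisfying $l(x,y)=(-1)^nl(y,x)$ and the Jacobi identity. Put
$$LR(x,y,z)=l(x,yz)-l(x,y)z-l(x,z)y.$$
The operad $\FMan_n$ is generated by $c$ and $l$, subject to the \emph{Hertling--Manin relation}
\begin{equation}\label{eq:HM}
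LR(xy,z,w)-x\,LR(y,z,w)-y\,LR(x,z,w)=0.
\end{equation}
The operad $\Pois_n$ is its quotient by $LR=0$. The bracket of $\Pois_n$ is denoted by $b$.
\end{dfn}

The free $\Pois_n$-algebra on $W$ is $\Sym^{\geq1}(L(W))$, where $L(W)$ is the span of the Lie words in $W$ for the bracket $b$. From now on we fix $n$ and put
$$\Pp=\Sigma^n\Pois_n,\qquad \Ff=\Sigma^n\FMan_{n+1}.$$
In both operads $c$ has degree $n$. In $\Pp$ the bracket $b$ is symmetric of degree $1$, and in $\Ff$ the bracket $l$ is an ordinary Lie bracket. A reader interested only in $\FMan$ may take $n=0$ throughout.

Let $\Oo$ be a dg operad with finite-dimensional components, $\Oo(0)=0$ and $\Oo(1)=\K$, and let $\Oo^*$ be the dual cooperad. For a dg operad $\Mm$, we identify the convolution pre-Lie algebra of $\Oo^*$ and $\Mm$ with
$$\langle\Oo,\Mm\rangle=\prod_{N\geq1}\big(\Oo(N)\otimes\Mm(N)\big)_{\mathfrak S_N},\qquad f\star g=\sum_v f\circ_v g.$$
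Its Lie bracket is denoted by $[-,-]$. A \emph{twisting morphism} is an element $\kappa$ of degree $1$, with no component of arity $1$, such that $d\kappa+\kappa\star\kappa=0$. It is the same as a morphism $\Omega\Oo^*\to\Mm$ from the cobar construction, which is a cofibrant operad.

\begin{prp}[{\cite[Section~6.6]{LV}}]\label{prp:fund}
Assume that $\Mm(0)=0$ and $\Mm(1)=\K$. The morphism $\Omega\Oo^*\to\Mm$ is a quasi-isomorphism if and only if the cohomology of the twisted composite product $\Oo^*\circ_\kappa\Mm$ is $X$.
\end{prp}

The Koszulness and self-duality of $\Pois_n$ take the following form, see \cite{GJ} and \cite[Section~13.3]{LV}. Up to regrading, the statement depends only on the parity of $n$.

\begin{prp}\label{prp:pois}
The element $\pi=\frac12(c\otimes b+b\otimes c)$ of $\langle\Pois_n,\Pp\rangle$ is a twisting morphism, and it defines a quasi-isomorphism from $\Pp_\infty=\Omega\Pois_n^*$ to $\Pp$.
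\end{prp}

The dg Lie algebra $\hDer(\Mm)$ is the dg Lie algebra of derivations of a cofibrant model of $\Mm$. Up to a zigzag of quasi-isomorphisms, it does not depend on the model \cite{Hin}, and it is unchanged by $\Sigma$. Given $\kappa$, the complex of derivations $\Der(\Omega\Oo^*,\Mm)$ is, up to a shift by one, the part of arity at least $2$ of $\langle\Oo,\Mm\rangle$, with differential $d+[\kappa,-]$. It sends quasi-isomorphisms in $\Mm$ to quasi-isomorphisms, see \cite[Section~2]{Wil}.

All our filtration arguments use the following lemma.

\begin{lem}\label{lem:filt}
Let $C=\prod_{\varphi\geq0}C_\varphi$ be a complex with differential $d_0+d'$, where $d_0$ preserves $\varphi$ and $d'$ strictly increases it. If $(C,d_0)$ is acyclic, then so is $C$.
\end{lem}

\begin{proof}
The lowest component of a cocycle is a $d_0$-cocycle, so it can be removed by subtracting the boundary of an element of the same $C_\varphi$. Repeating this gives a series which converges in the product.
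\end{proof}

\section{Decorated hypertrees and the operad $\PPL$}\label{sec:S}

We first replace the cubic operad $\Ff$ by a quadratic operad with a differential.

\begin{dfn}\label{dfn:S}
The operad $\PPL$, abbreviated to $\Ss$, is generated by $\Pp$ and a binary operation $\tr$ of degree $0$. The relations say that $x\tr-$ is a derivation of $c$ and of $b$, and that $\tr$ is a left pre-Lie product:
$$x\tr(y\tr z)-y\tr(x\tr z)=l(x,y)\tr z,\qquad\text{where } l(x,y)=x\tr y-y\tr x.$$
The differential is given by $d(\tr)=b$ and $d(c)=d(b)=0$.
\end{dfn}

\begin{prp}\label{prp:map}
The differential is well defined, and $c$ and $l$ define a morphism of dg operads $\Ff\to\Ss$.
\end{prp}

\begin{proof}
The differential sends the two derivation relations to the statements that $b(x,-)$ is a derivation of $c$ and of $b$. These are the Leibniz and Jacobi identities. Since $b$ is symmetric, $d(l)=0$. The pre-Lie relation is thus sent to
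$$\big(x\tr b(y,z)-b(x\tr y,z)-b(y,x\tr z)\big)-\big(y\tr b(x,z)-b(y\tr x,z)-b(x,y\tr z)\big),$$
which vanishes in $\Ss$. We check \eqref{eq:HM} in $\Sigma^{-n}\Ss$. There $l(x,y)=x\tr y-(-1)^ny\tr x$, so
$$LR(x,y,z)=-(-1)^n\big((yz)\tr x-(y\tr x)z-(z\tr x)y\big).$$
Each term is a derivation of the product in the variable $x$, and this is \eqref{eq:HM}.
\end{proof}

We forget the differential for the rest of this section. The next statement extends a theorem of \cite{CL} on free pre-Lie algebras.

\begin{prp}\label{prp:free}
Let $A$ be the free $\Ss$-algebra on a graded vector space $V$. Let $\g$ be the Lie algebra $(A,l)$, acting on $A$ by $\tr$. The morphism of $\Pp$-algebras
$$p:\Pp\big(U(\g)\otimes V\big)\to A,\qquad u\otimes v\mapsto u\cdot v,$$
is an isomorphism of $\g$-modules, where $\g$ acts on the source by derivations.
\end{prp}

\begin{proof}
Call the source $A'$. The map $p$ is $\g$-equivariant. Define $x\tr y=p(x)\cdot y$ on $A'$. Then $p(x\tr y)=p(x)\tr p(y)$, so the pre-Lie identity in $A'$ follows from the fact that $A'$ is a $\g$-module. Thus $A'$ is an $\Ss$-algebra and $p$ is a morphism. Let $s:A\to A'$ be the morphism extending $v\mapsto1\otimes v$. We have $ps=\id$, hence $s(x\tr y)=ps(x)\cdot s(y)=x\cdot s(y)$. So $sp$ is a $\g$-equivariant endomorphism of the $\Pp$-algebra $A'$ which fixes $V$, and therefore $sp=\id$.
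\end{proof}

In a forest of rooted hypertrees, each edge has a unique vertex closest to the root, its \emph{base}.

\begin{dfn}
The \emph{block} of an edge is the set of its vertices other than the base. The set of all the roots is one more block, the \emph{root block}. A \emph{decorated forest} is a forest of rooted hypertrees with an element of $\Pp(e)$ for each block $e$. It is considered as multilinear in these elements.
\end{dfn}

For hypertrees decorated by a species in general, see \cite{Oger}. Identify $U(\g)$ with $\Sym(\g)$ by symmetrization. Proposition~\ref{prp:free} then reads $A=\Pp(\Sym(A)\otimes V)$, which is the recursive description of decorated forests. A vertex $v$ which is the base of $m$ edges, carrying the forests $y_1,\dots,y_m$, stands for the symmetrized product of the $y_i$ acting on $v$. We obtain:

\begin{crl}\label{crl:forests}
The space $\Ss(I)$ is the space of decorated forests with vertex set $I$. The number of edges of a forest is its number of operations $\tr$.
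\end{crl}

For example, $c(x_1,b(x_2,x_3)\tr x_4)$ has root block $\{1,4\}$, decorated by $c$. It has one edge, with base $4$ and block $\{2,3\}$, decorated by $b$.

\section{A cofibrant resolution of $\FMan$}\label{sec:res}

We now construct the operad which plays the role of the Koszul dual of $\Ss$. Its shape is suggested by Laubie's description of $\CPL^!$ in \cite{Lau}.

For a graded vector space $W$, let $\overline W$ be a copy of $W$ with degrees raised by $1$, and let $\Lambda(W)=\Sym(\overline W)$. Put
$$\Qq(W)=\Lambda(W)\otimes\Pois_n(W),\qquad \Qq^+(W)=\Lambda(W)\oplus\Qq(W).$$
Thus $\Qq^+(W)$ is the free unital $\Pois_n$-algebra on $W$ over the ring $\Lambda(W)$. Let $\partial$ be its $\Lambda(W)$-linear derivation such that $\partial w=\overline w$. It squares to zero. For $q\in\Qq(W)$, write
$$\partial q=\overline q+dq,\qquad \overline q\in\Lambda(W),\quad dq\in\Qq(W).$$
The map $q\mapsto\overline q$ is $\Lambda(W)$-linear, extends $w\mapsto\overline w$, and kills the monomials of $\Pois_n(W)$ of length at least $2$.

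\begin{dfn}\label{dfn:Q}
A linear map $\sigma:W\to\Qq(W')$ of degree $0$ extends uniquely to a morphism of unital $\Pois_n$-algebras $\sigma:\Qq^+(W)\to\Qq^+(W')$ such that $\sigma(\overline w)=\overline{\sigma(w)}$. The dg operad $\Qq$ has Schur functor $W\mapsto\Qq(W)$, composition given by these substitutions, and differential $d$.
\end{dfn}

Let us check the axioms. A substitution preserves the two summands of $\Qq^+$. It satisfies $\sigma(\overline q)=\overline{\sigma(q)}$: this holds on $\Lambda(W)\otimes W$ by linearity, and both sides vanish on longer monomials. Hence a composite of substitutions is a substitution, which is associativity. Next, $\partial\sigma-\sigma\partial$ is a derivation along $\sigma$, equal to $d\sigma-\sigma d$ on $\Qq(W)$. It sends $w$ to $d\sigma(w)$ and $\overline w$ to $0$. As $\partial^2=0$ gives $\overline{dq}=0$, it is the first-order variation of the substitution $\sigma$ in the direction $w\mapsto d\sigma(w)$. This is the Leibniz rule for $d$.

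Setting $\overline W$ to zero gives a surjective morphism of dg operads $\Qq\to\Pois_n$, and therefore an inclusion $\Pp_\infty\subset\Omega\Qq^*$.

To compute in $\langle\Qq,\Ss\rangle$, let $\Ss[\alpha]$ be the operad obtained from $\Ss$ by freely adjoining a constant $\alpha$ of degree $1$, with $d\alpha=0$. Let $\Aa=\Ss[\alpha](0)$, the free $\Ss$-algebra on $\alpha$. For $a\in\Aa$, let $D_a$ be the derivation of $\Ss[\alpha]$ which vanishes on $\Ss$ and sends $\alpha$ to $a$. In $\langle\Pois_n,\Ss[\alpha]\rangle$ we also take the product over the number of $\alpha$'s. We identify its arity $1$ part with the completion of $\Ss[\alpha](1)$, and write $f_1$ for the arity $1$ component of $f$.

\begin{lem}\label{lem:conv}
Filling the barred inputs with $\alpha$ identifies $\langle\Qq,\Ss\rangle$ with $\langle\Pois_n,\Ss[\alpha]\rangle$. The pre-Lie product $\star_\Qq$ of $\langle\Qq,\Ss\rangle$ and the differential $d_\Qq$ coming from $\Qq$ become
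$$f\star_\Qq g=f\star g+(-1)^{|f||g|}D_{g_1(\alpha)}f,\qquad d_\Qq f=(-1)^{|f|}f\star(1\otimes\alpha).$$
Here $1$ is a unit adjoined to $\Pois_n$, and terms of arity $0$ are discarded.
\end{lem}

\begin{proof}
Let $A$ be an $\Ss$-algebra, and let $\eta\in\Qq(W)\otimes A$ have degree $0$. By polarization, an element $f$ of $\langle\Qq,\Ss\rangle$ is determined by the values $f(\eta)=f(\eta,\dots,\eta)$. The identification, with its signs, consists in writing $f(\eta)$ in terms of $\eta$ and of $\alpha=\overline\eta\in\Lambda(W)\otimes A$.

Let $\epsilon$ be a square-zero parameter of degree $-|g|$, and replace $\eta$ by $\eta+\epsilon g(\eta)$. Then $f(\eta)$ changes by $(-1)^{|f||g|}\epsilon\,(f\star_\Qq g)(\eta)$. Since $\overline{g(\eta)}=(-1)^{|g|}g_1(\alpha)$, the element $\alpha$ changes by $\epsilon g_1(\alpha)$. This gives the first formula. For the second, take $\eta\in W\otimes A$. Then $\partial\eta=\alpha$ and $\partial\alpha=0$, and $d$ is $\partial$ modulo $\Lambda(W)$.
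\end{proof}

For $a\in\Aa$, let $\rho(a)=a\tr-\in\Ss[\alpha](1)$. We write $d_\Ss$ for the differential coming from $\Ss$.

\begin{thm}\label{thm:res}
The element $\kappa=\pi+\rho(\alpha)$ of $\langle\Qq,\Ss\rangle$ is a twisting morphism, and it defines a quasi-isomorphism $\Omega\Qq^*\to\Ss$.
\end{thm}

\begin{proof}
We have $d_\Qq\kappa=-b(\alpha,-)$ and $d_\Ss\kappa=b(\alpha,-)$, so $d\kappa=0$. By Lemma~\ref{lem:conv},
$$\kappa\star_\Qq\kappa=\pi\star\pi+[\pi,\rho(\alpha)]+\big(\rho(\alpha)^2-\rho(\alpha\tr\alpha)\big).$$
The first term vanishes by Proposition~\ref{prp:pois}, the second because $\rho(\alpha)$ is a derivation of $c$ and $b$, and the third by the pre-Lie identity.

We apply Proposition~\ref{prp:fund}. Grade $\Qq^*\circ_\kappa\Ss$ by the number of barred inputs of $\Qq^*$ plus the number of operations $\tr$. The differential induced by $\kappa$ preserves this number, and the two internal differentials lower it. The grading is finite in each arity, so we may forget the internal differentials.

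With the notation of Proposition~\ref{prp:free}, the value of the complex on $V$ is
$$\Qq^*(A)=\Sym(\g[1])\otimes\Pois_n^*(A).$$
Up to sign, its differential is the transpose of
$$f\mapsto f\star\pi+f\star\rho(\alpha)+(-1)^{|f|}D_{\alpha\tr\alpha}f.$$
The first term gives the differential of the Koszul complex $\Pois_n^*(A)$ of the $\Pp$-algebra $A$. The second gives the action of $\g$ on this complex. The third gives the bracket of $\g$, since $\alpha\tr\alpha=\frac12l(\alpha,\alpha)$. So $\Qq^*(A)$ is the Chevalley--Eilenberg chain complex of $\g$ with coefficients in $\Pois_n^*(A)$. By Propositions~\ref{prp:pois} and~\ref{prp:free}, the projection of $\Pois_n^*(A)$ onto the indecomposables $U(\g)\otimes V$ of $A$ is a quasi-isomorphism of $\g$-modules. The homology of $\g$ with coefficients in this free module is $V$.
\end{proof}

\begin{thm}\label{thm:coh}
The morphism $\Ff\to\Ss$ is a quasi-isomorphism. Hence $\Omega\Qq^*$ is a cofibrant model of $\Ff=\Sigma^n\FMan_{n+1}$.
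\end{thm}

\begin{proof}
Grade $\Ss$ by the number $j$ of products $c$, and $\Omega\Qq^*$ by the number $j$ of brackets in the elements of $\Qq$. The differentials and the morphism $\Omega\Qq^*\to\Ss$ preserve $j$. Call the degree minus $nj$ the \emph{reduced degree}. In $\Ss$ it is the number of brackets $b$, so it is non-negative. A generator of $\Omega\Qq^*$ with $k$ barred inputs has reduced degree $1-k-j$.

We compute $H(\Qq)$. We have
$$\Qq^+(W)=\Lambda(W)\otimes\Sym(W)\otimes\Sym(L_{\geq2}(W)),$$
where $L_{\geq2}$ denotes the Lie words of length at least $2$. The derivation $\partial$ kills these words, and it is the Koszul differential on the first two factors. So $H(\Qq^+)=\Sym(L_{\geq2})$. The exact sequence $0\to\Lambda\to\Qq^+\to\Qq\to0$ gives
\begin{equation}\label{eq:HQ}
H(\Qq)\cong\Lambda^{\geq1}[1]\oplus\Sym^{\geq1}(L_{\geq2}).
\end{equation}

Take a minimal model of $\Ss$ \cite{Mar}, homogeneous for $j$. By Theorem~\ref{thm:res}, its space of generators is the cohomology of the generators of $\Omega\Qq^*$, so up to a shift it is dual to the part of \eqref{eq:HQ} of arity $N\geq2$. The summand $\Lambda^N$ gives one generator, with $k=N-1$ and $j=0$, of reduced degree $2-N$. The summand $\Sym^r(L_{\geq2})$ gives generators with $k=0$ and $j=N-r$, of reduced degree $1-N+r$, where $N\geq2r$.

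All these reduced degrees are non-positive. Therefore $H(\Ss)$ is concentrated in reduced degree $0$, and it is presented by the generators of reduced degree $0$, with one relation for each generator of reduced degree $-1$. The former span a space of dimension $2$ in arity $2$. The latter span a space of dimension $1+2$ in arity $3$ and a space of dimension $3$ in arity $4$.

So $H(\Ss)$ is generated by $c$ and $l$. Associativity and the Jacobi identity give three independent relations in arity $3$, hence all of them. Modulo these, the relations in arity $4$ form a space of dimension at most $3$. The left-hand side of \eqref{eq:HM} is $l(xy,zw)$ plus terms whose outer operation is $c$. The three ways of pairing four letters thus give three relations which are independent modulo associativity and the Jacobi identity. They hold in $H(\Ss)$ by Proposition~\ref{prp:map}. There are no further relations, so $H(\Ss)=\Ff$.
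\end{proof}

\begin{rmk}
Let $n=0$. The degree $0$ part of $\Ss$ is $\CPL$, so Theorem~\ref{thm:coh} contains Laubie's embedding $\FMan\subset\CPL$. The Euler characteristic of $\Pois_0(N)$ vanishes for $N\geq2$. By Proposition~\ref{prp:free}, the generating series of the Euler characteristics of $\Ss$ then satisfies $f=t\exp(f)$. This gives Dotsenko's formula $\dim\FMan(N)=N^{N-1}$. Finally, \eqref{eq:HQ} confirms, for symmetric operads, the list of generators given in \cite{Dot}.
\end{rmk}

\section{The deformation complex and its reduction to the roots}\label{sec:roots}

Let $C$ be $\langle\Pois_n,\Ss[\alpha]\rangle$ without the line spanned by $\id\otimes\id$, with the differential twisted by $\kappa$. It is a shift of $\Der(\Omega\Qq^*,\Ss)$. Consider the derivation
$$\nabla=[\rho(\alpha),-]-D_{\alpha\tr\alpha}$$
of the operad $\Ss[\alpha]$. By Lemma~\ref{lem:conv}, the differential of $C$ is $d_\Qq+d_\Ss+\delta_c+\delta_b+\delta_\tr$, where
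$$\delta_cf=\tfrac12[b\otimes c,f],\qquad \delta_bf=\tfrac12[c\otimes b,f],\qquad \delta_\tr f=\nabla f+(-1)^{|f|}\rho(f_1(\alpha)).$$

In the first tensor factor, let $i$ count the operations $c$ and $j$ the operations $b$. In the second, let $k$, $s$ and $t$ count $\alpha$, $b$ and $\tr$ respectively. The complex $C$ is the product of its homogeneous components for these five numbers, which change as follows:
$$
\begin{array}{c|rrrrr}
 & i&j&k&s&t\\ \hline
d_\Qq&-1&0&1&0&0\\
d_\Ss&0&0&0&1&-1\\
\delta_c&0&1&0&0&0\\
\delta_b&1&0&0&1&0\\
\delta_\tr&0&0&1&0&1
\end{array}
$$
Let $C_+$ be the subcomplex where $k\geq1$. The projection $C\to C/C_+$ is the restriction of derivations $\Der(\Omega\Qq^*,\Ss)\to\Der(\Pp_\infty,\Ss)$. We will show that $C/C_+$ computes $\hDer(\Pp)$ and that $C_+$ is acyclic.

By Corollary~\ref{crl:forests}, $\Ss[\alpha]$ is spanned by decorated forests in which each vertex is an input or a copy of $\alpha$.

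\begin{dfn}
Let $\Rr\subset\Ss[\alpha]$ be the span of the forests in which every input is a root. Let $C^\rt\subset C$ be the part with second factor in $\Rr$, and let $C^\rt_+=C^\rt\cap C_+$.
\end{dfn}

In the terms of Proposition~\ref{prp:free},
\begin{equation}\label{eq:R}
\Rr=\Pp\circ\big(U(\Aa)\otimes(X\oplus\K\alpha)\big).
\end{equation}
This is the suboperad of $\Ss[\alpha]$ generated by $c$, $b$, $\alpha$ and $\rho(\Aa)$, and $\Rr(0)=\Aa$. It is stable under the derivations $D_a$. It is also stable under $d$, because $d\rho(a)=\rho(da)+b(a,-)$. Hence $C^\rt$ is a subcomplex. Its quotient $C^\rt/C_+^\rt$ is the shift of $\Der(\Pp_\infty,\Pp)$.

The next lemma will be used twice.

\begin{lem}\label{lem:acyclic}
Let $G$ be the free $\Pp$-algebra on graded spaces $Z_0,Z_1,\dots,Z_m$ and on elements $y_1,\dots,y_m$ of degree $0$. Let $\delta$ be the derivation of $G$ such that $\delta Z_0=0$ and
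$$\delta y_e=\tfrac12b(y_e,y_e),\qquad \delta z=b(y_e,z)\quad\text{for } z\in Z_e,\ 1\leq e\leq m.$$
Then the inclusion $\Pp(Z_0)\to(G,\delta)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Up to shifts, $G$ is the non-unital symmetric algebra on the complex of Lie words, so it is enough to treat that complex. After a shift it is a free Lie algebra in which $y_e$ has degree $1$. Changing the signs of the $y_e$ if necessary, we have $\delta y_e=\frac12[y_e,y_e]$ and $\delta z=[y_e,z]$. By the Poincar\'e--Birkhoff--Witt theorem, a dg Lie algebra is naturally a direct summand of its enveloping algebra. Here the latter is the free product of the tensor algebras $T(Z_0)$ and $T(\K y_e\oplus Z_e)$. It therefore suffices to show that each algebra $T(\K y\oplus Z)$ of the second kind has cohomology $\K$.

This algebra is the direct sum of the complexes $\K[y]\otimes(Z\otimes\K[y])^{\otimes r}$. For $r=0$, the differential sends $y^q$ to $y^{q+1}$ if $q$ is odd and to $0$ otherwise, so the cohomology is $\K$. For $r\geq1$, we have a tensor product of complexes. On its first factor $\K[y]$, the differential sends $y^q$ to $y^{q+1}$ if $q$ is even and to $0$ otherwise. This factor is acyclic.
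\end{proof}

\begin{prp}\label{prp:roots}
The inclusions $C_+^\rt\to C_+$ and $C^\rt/C_+^\rt\to C/C_+$ are quasi-isomorphisms.
\end{prp}

\begin{proof}
The number $i+2k+s$ is preserved by $\delta_c$ and increased by the four other parts of the differential. Moreover, $\delta_c$ preserves $k$. By Lemma~\ref{lem:filt}, it suffices to prove that $(C/C^\rt,\delta_c)$ is acyclic.

Move the suspension $\Sigma^n$ from the second tensor factor to the first. The first factor is now $\Pp$, and the second consists of forests decorated by $\Pois_n$. Up to a global sign,
\begin{equation}\label{eq:deltac}
\delta_c(p\otimes F)=(b\circ_2p)\otimes(c\circ_2F)-\frac{(-1)^{|p|}}2\sum_v(p\circ_vb)\otimes(F\circ_vc),
\end{equation}
where $v$ runs over the inputs. Symmetrization $\Sym(\g)\to U(\g)$ is a morphism of coalgebras, so $F\circ_vc$ is obtained as follows. The vertex $v$ is replaced by two vertices $v'$ and $v''$ of the same block. The edges based at $v$ are distributed among them in all ways. Finally, $v'v''$ is substituted for $v$ in the decoration of the block.

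Write each decoration as a product of Lie words. Call an input \emph{loose} if it is the base of no edge and is a Lie word by itself. The first term of \eqref{eq:deltac} adds a loose root. If $v$ is loose, then so are $v'$ and $v''$. If $v$ is not loose, expand $F\circ_vc$ by the Leibniz rule. There are two terms in which one of $v',v''$ is loose and the other takes the place of $v$. In all the other terms, neither is loose. The remaining inputs keep their status. Thus $\delta_c$ does not decrease the number of non-loose inputs. By Lemma~\ref{lem:filt}, we may keep only the part $\delta$ of $\delta_c$ which preserves this number. It adds one loose input to the forest and changes nothing else in it.

Define the \emph{skeleton} $\Gamma$ of a forest by erasing the loose inputs and forgetting the labels of the others. We keep all the edges, even those whose block becomes empty. We remember the partition of each block into Lie words, but not the words themselves. Let $W_\Gamma$ be the tensor product of the spaces of these Lie words and of one line for each $\alpha$. The differential $\delta$ preserves the skeleton. Fix a skeleton which occurs in $C/C^\rt$. It has an edge, so its root block is not empty.

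Let $G$ be the free $\Pp$-algebra on the following generators of degree $0$: one generator $x_e$ for each block $e$ of $\Gamma$, and one generator $z_v$ for each input $v$ of $\Gamma$. We say that $x_e$ and the $z_v$ with $v\in e$ are \emph{attached} to $e$, and we index the root block by $0$. In $p\otimes F$, evaluate $p$ on $x_e$ at the loose inputs of the block $e$, and on $z_v$ at the other inputs $v$. This identifies the part of $C/C^\rt$ with skeleton $\Gamma$ with the completion of $(G_\Gamma\otimes W_\Gamma)_{\Aut(\Gamma)}$. Here $G_\Gamma\subset G$ is spanned by the monomials which
\begin{itemize}
\item contain each $z_v$ exactly once,
\item contain $x_e$ for each empty block $e$,
\item contain a generator attached to a block other than the root block.
\end{itemize}
Since $\delta$ raises the length of monomials by exactly one, the completion does not affect acyclicity. By \eqref{eq:deltac}, $\delta$ is induced by the derivation of $G$ given by
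$$\delta x_e=b(x_0,x_e)-\tfrac12b(x_e,x_e),\qquad \delta z_v=b(x_0,z_v)-b(x_e,z_v)\quad\text{for } v\in e.$$
Put $y_0=x_0$, and $y_e=x_0-x_e$ for $e\neq0$. Then $\delta y_e=\frac12b(y_e,y_e)$ for every $e$. Moreover, $\delta z_v=b(y_e,z_v)$ if $v\in e$ and $e\neq0$, and $\delta z_v=0$ if $v$ is a root. By Lemma~\ref{lem:acyclic}, $H(G)$ is the free $\Pp$-algebra on the $z_v$ such that $v$ is a root.

Return to the generators $x_e$ and $z_v$. For a set $I$ of non-root blocks, let $G^I$ be spanned by the monomials whose generators are attached to all the blocks of $I$, and to no other non-root block. The formulas for $\delta$ show that $G$ is the direct sum of the subcomplexes $G^I$. All of $H(G)$ comes from $G^\emptyset$, so $G^I$ is acyclic for $I\neq\emptyset$. Now $G_\Gamma$ is a direct sum of the parts of some of these acyclic complexes which are multilinear in the $z_v$. It is therefore acyclic. Since $\Aut(\Gamma)$ is finite, taking coinvariants preserves acyclicity.
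\end{proof}

\section{Removing the Maurer--Cartan element}\label{sec:alpha}

It remains to prove that $C_+^\rt$ is acyclic. We treat $\delta_\tr$ first, and then $\delta_b$.

The derivation $-D_{\alpha\tr\alpha}$ makes $(\Aa,l)$ a dg Lie algebra in which $\alpha$ is a Maurer--Cartan element. Let $d^\alpha=-D_{\alpha\tr\alpha}+l(\alpha,-)$ be the twisted differential. On $\Aa$ we have
$$d^\alpha=\nabla-R,\qquad\text{where } Ra=(-1)^{|a|}a\tr\alpha.$$
The derivation $\nabla$ kills $c$, $b$ and $\alpha$, and the pre-Lie identity gives
\begin{equation}\label{eq:nabla}
\nabla\rho(a)=\rho(d^\alpha a).
\end{equation}
So in \eqref{eq:R}, the differential $\nabla$ is induced by the differential $d^\alpha$ of $U(\Aa)$. Symmetrization identifies this last complex with $\Sym(\Aa,d^\alpha)$.

The analogue of the next lemma for the free pre-Lie algebra on $\alpha$ is proved in \cite{DK}.

\begin{lem}\label{lem:A}
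The complex $(\Aa,d^\alpha)$ is acyclic. Consequently, the inclusion $(\Pp[\alpha],0)\to(\Rr,\nabla)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
In arity $0$, \eqref{eq:R} gives an isomorphism of complexes
$$(\Aa,\nabla)\cong\Pp\big(\Sym(\Aa,d^\alpha)\otimes\K\alpha\big).$$
The summand $\Sym^1(\Aa)\otimes\K\alpha$ of the right-hand side is $R\Aa$. So $R$ is injective, $\nabla R=-Rd^\alpha$, and $\Aa=B\oplus R\Aa$ for a subspace $B$ stable under $\nabla$. It follows that
$$d^\alpha R=\nabla R-R^2=-R\nabla,\qquad d^\alpha R^2=R^2d^\alpha.$$
Thus $R^2$ is an injective endomorphism of the complex $(\Aa,d^\alpha)$. Its cokernel is $B\oplus RB$, with differential
$$a+Ra'\mapsto\nabla a-Ra-R\nabla a'.$$
This is the cone of an isomorphism, so $R^2$ is a quasi-isomorphism. But $H(\Aa,d^\alpha)$ is graded by the number $k\geq1$ of $\alpha$'s, and $R^2$ raises $k$ by $2$. Hence this cohomology is zero. The second statement follows from \eqref{eq:R} and the K\"unneth formula.
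\end{proof}

Let $T=\Pp[\alpha](0)$, and let $E\subset C_+^\rt$ be the part with second factor in $\Pp[\alpha]$. As before, all subspaces of $C$ are understood to be completed. Note that $\delta_c$ and $\delta_b$ vanish on $\rho(\Aa)$, since its elements are derivations of $c$ and $b$.

\begin{lem}\label{lem:tr}
The space $\rho(T)\oplus E$ is stable under $\delta_b$ and $\delta_\tr$. We have $\delta_\tr\rho(T)=0$ and $\delta_\tr E\subset\rho(T)$. The inclusion of $\rho(T)\oplus E$ in $C_+^\rt$ is a quasi-isomorphism for $\delta_\tr$.
\end{lem}

\begin{proof}
By \eqref{eq:nabla}, we have $\delta_\tr\rho(a)=\rho(d^\alpha a+Ra)=\rho(\nabla a)$. Since $\nabla$ vanishes on $\Pp[\alpha]$, the first two assertions follow. The same formula shows that $J=\rho(\Aa)$ is a $\delta_\tr$-subcomplex isomorphic to $(\Aa,\nabla)$. By Lemma~\ref{lem:A}, $\rho(T)\to J$ is a quasi-isomorphism for $\delta_\tr$.

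On $C_+^\rt/J$ we have $\delta_\tr=\nabla$. By Lemma~\ref{lem:A}, the inclusion $E\to(C_+^\rt,\nabla)$ is a quasi-isomorphism, and $(J,\nabla)\cong(\Aa,d^\alpha)$ is acyclic. So $E\to C_+^\rt/J$ is a quasi-isomorphism. We conclude by the five lemma.
\end{proof}

\begin{lem}\label{lem:b}
The map $a\mapsto b(a,-)$ induces an isomorphism of degree $1$ from $T$ to $H(E,\delta_b)$.
\end{lem}

\begin{proof}
We argue as in Proposition~\ref{prp:roots}, with the two tensor factors exchanged. The factor $\Pois_n$ now plays the role of the forest, which has a root block and no edges. The factor $\Pp[\alpha]$ plays the role of $p$, and $\delta_b$ is given by \eqref{eq:deltac}. Filter by the number of non-loose inputs, and fix a skeleton with inputs $1,\dots,m$. The relevant algebra $G$ is the free $\Pp$-algebra on $x,z_1,\dots,z_m,\alpha$, with
$$\delta x=\tfrac12b(x,x),\qquad\delta z_v=0,\qquad\delta\alpha=b(x,\alpha).$$
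The last formula holds because $\alpha$ is not an input, so that only the first term of \eqref{eq:deltac} acts on it. By Lemma~\ref{lem:acyclic}, the span $G_+$ of the monomials containing $\alpha$ is acyclic.

If $m>0$, the skeleton contributes through the part of $G_+$ which is multilinear in the $z_v$, and this part is acyclic. If $m=0$, it contributes the subcomplex of $G_+$ of the monomials containing $x$, since arity $0$ is excluded from $E$. The quotient of $G_+$ by this subcomplex is $T$, with zero differential. The connecting morphism $a\mapsto b(x,a)$ therefore identifies $T$ with the cohomology of the associated graded of $E$. The elements $b(a,-)$ are derivations of $b$, so they are cocycles for the whole of $\delta_b$. We conclude by Lemma~\ref{lem:filt}, applied to $E/b(T,-)$.
\end{proof}

\begin{prp}\label{prp:plus}
The complex $C_+$ is acyclic.
\end{prp}

\begin{proof}
For $a\in T$, the total differential sends $\rho(a)$ to $d_\Ss\rho(a)=b(a,-)$, since its four other parts vanish on $\rho(a)$. The map $a\mapsto b(a,-)$ is injective by Lemma~\ref{lem:b}. Hence $Y=\rho(T)\oplus b(T,-)$ is an acyclic subcomplex, spanned by homogeneous elements. By Proposition~\ref{prp:roots}, it suffices to show that $C_+^\rt/Y$ is acyclic.

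In a forest of $\Rr$, the block of each edge contains a copy of $\alpha$. Therefore $k-t\geq0$ on $C^\rt$. The non-negative number $k-t+j$ is preserved by $\delta_b$ and $\delta_\tr$, and increased by the three other parts of the differential. By Lemma~\ref{lem:filt}, we may replace the differential by $\delta_b+\delta_\tr$. For this differential we have subcomplexes
$$Y\subset\rho(T)\oplus E\subset C_+^\rt.$$
The first quotient is $E/b(T,-)$ with differential $\delta_b$, and it is acyclic by Lemma~\ref{lem:b}. The second is acyclic for $\delta_\tr$ by Lemma~\ref{lem:tr}, hence for $\delta_b+\delta_\tr$ by Lemma~\ref{lem:filt} with $\varphi=i$.
\end{proof}

\section{The homotopy derivations of $\FMan$ and the graph complex}\label{sec:main}

We can now compare the two Lie algebras of derivations.

\begin{thm}\label{thm:main}
For every integer $n$, the dg Lie algebras $\hDer(\FMan_{n+1})$ and $\hDer(\Pois_n)$ are connected by a zigzag of quasi-isomorphisms.
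\end{thm}

\begin{proof}
Put $\Ff_\infty=\Omega\Qq^*$. By Theorem~\ref{thm:coh} and Proposition~\ref{prp:pois}, we must compare $\Der(\Ff_\infty)$ with $\Der(\Pp_\infty)$. The inclusion $\Pp_\infty\subset\Ff_\infty$ lies over the inclusion $\Pp\subset\Ss$, so we have a commutative diagram of complexes
$$
\begin{array}{ccccc}
\Der(\Ff_\infty)&\longrightarrow&\Der(\Pp_\infty,\Ff_\infty)&\longleftarrow&\Der(\Pp_\infty)\\
\downarrow&&\downarrow&&\downarrow\\
\Der(\Ff_\infty,\Ss)&\longrightarrow&\Der(\Pp_\infty,\Ss)&\longleftarrow&\Der(\Pp_\infty,\Pp).
\end{array}
$$
The vertical maps are quasi-isomorphisms. The bottom row is the shift of
$$C\longrightarrow C/C_+\longleftarrow C^\rt/C_+^\rt,$$
and both maps are quasi-isomorphisms by Propositions~\ref{prp:plus} and~\ref{prp:roots}. So the maps of the top row are quasi-isomorphisms. The left one is surjective, because the generators of $\Pp_\infty$ form a direct summand of those of $\Ff_\infty$.

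Let $\mathfrak d$ be the dg Lie algebra of the derivations of $\Ff_\infty$ which preserve $\Pp_\infty$. As a complex, it is the fiber product of the top row. Hence $\mathfrak d\to\Der(\Pp_\infty)$ is surjective with acyclic kernel. It follows that $\mathfrak d\to\Der(\Ff_\infty)$ is a quasi-isomorphism too. Both maps are morphisms of dg Lie algebras.
\end{proof}

Kontsevich's graph complex $\GC_n$ is spanned by the connected graphs without tadpoles whose vertices are at least trivalent, see \cite[Section~3]{Wil}. A graph with $e$ edges and loop order $g$ has degree $e-ng$. Let $V_n$ have one basis vector of degree $e-n$, the loop with $e$ edges, for each $e\geq1$ such that $e\equiv2n+1\pmod4$. Put
$$\mathcal G_n=\K\oplus V_n\oplus H(\GC_n),$$
where $\K$ has degree $0$ and loop order $0$.

\begin{thm}[{\cite[Theorems~1.2 and~1.3]{Wil}}]\label{thm:W}
For $n\geq2$, there is an isomorphism of graded vector spaces
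$$H(\hDer(\Pois_n))\cong\K\oplus\widehat\Sym{}^{\geq1}\big(\mathcal G_n[-n-1]\big)[n+1].$$
Moreover, $H^0(\hDer(\Pois_2))\cong\K\oplus(\grt_1\rtimes\K)$ as Lie algebras, where the last copy of $\K$ acts on $\grt_1$ by its grading.
\end{thm}

In both formulas, the first summand $\K$ is the central derivation which multiplies the operations of arity $N$ by $N-1$. The conventions of \cite{Wil} make it exact, so it does not appear there.

The first isomorphism is homogeneous for a second grading, the \emph{weight}, called total excess in \cite{TW}. On the left, the weight is the change in the number of brackets. On the right, a product of $r$ classes of loop orders $g_1,\dots,g_r$ has weight $g_1+\dots+g_r-r+1$. On both sides, replacing $n$ by $n-2$ raises the degree of the part of weight $w$ by $2w$ and changes nothing else. The first formula therefore holds for every integer $n$, and Theorem~\ref{thm:main} gives the next two statements.

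\begin{crl}\label{crl:GC}
For every integer $n$,
$$H(\hDer(\FMan_{n+1}))\cong\K\oplus\widehat\Sym{}^{\geq1}\big(\mathcal G_n[-n-1]\big)[n+1].$$
\end{crl}

\begin{crl}\label{crl:grt}
There is an isomorphism of Lie algebras $H^0(\hDer(\FMan_3))\cong\K\oplus(\grt_1\rtimes\K)$.
\end{crl}

\begin{rmk}\label{rmk:low}
In $\GC_0$, the degree of a graph is its number of edges. Graphs with multiple edges vanish by symmetry, so this degree is at least $6$. The loops have degrees $1,5,9,\dots$. Hence $H(\hDer(\FMan))$ vanishes in negative degrees, and its dimensions in degrees $0$ to $5$ are $2,1,1,1,1,2$. The operads $\FMan$ and $\FMan_3$ differ only by an even regrading. So $\grt_1$ is also present for $\FMan$ itself, with its part of weight $w$ in degree $2w$. By contrast, $H(\hDer(\PL))$ is one-dimensional \cite{DK}.
\end{rmk}

We finish with the meaning of the class of degree $1$. A \emph{formal deformation} of $\FMan$ is a $\K[[u]]$-linear operad structure on the species $\FMan[[u]]$ which reduces to $\FMan$ modulo $u$. Dotsenko's theorem \cite{Dot} says that $\FMan$ is the associated graded of $\PL$ for the filtration by the powers of the ideal generated by the Lie bracket. The Rees construction thus gives a formal deformation $\PL_\hbar$ of $\FMan$, which is isomorphic to $\PL$ over $\K((\hbar))$.

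\begin{crl}\label{crl:unique}
Every formal deformation of $\FMan$ is isomorphic to one obtained from $\PL_\hbar$ by a substitution $\hbar=\phi(u)\in u\K[[u]]$. In particular, it is either trivial, or isomorphic to $\PL$ over $\K((u))$.
\end{crl}

\begin{proof}
In $\PL$, the symmetrized product $\circ$ and the commutator satisfy
\begin{multline*}
(x\circ y)\circ z-x\circ(y\circ z)\\
=x\circ[y,z]+[x,y]\circ z+2[x,z]\circ y-[x,y\circ z]-[x\circ y,z]-[[x,z],y],
\end{multline*}
see \cite{Dot}. Modulo $\hbar^2$, the associator of the product of $\PL_\hbar$ is therefore $\hbar$ times the sum of the five terms with one bracket. This sum is nonzero in $\FMan(3)$, where there is no relation involving both operations. In a trivial deformation, every symmetric binary operation is a multiple of $c$, hence associative. So the first-order class $\theta$ of $\PL_\hbar$ is nonzero. By Remark~\ref{rmk:low}, it spans $H^1(\hDer(\FMan))$.

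Since $\FMan$ is concentrated in degree $0$, its deformations are those of the differential of its minimal model. In particular, $H^1(\hDer(\FMan))$ acts transitively on the isomorphism classes of extensions of a deformation from $\K[u]/(u^m)$ to $\K[u]/(u^{m+1})$, see \cite{KS,Hin2}. Suppose that the given deformation is identified modulo $u^m$ with the one induced by a polynomial $\phi$. Modulo $u^{m+1}$, the two differ by $\lambda\theta$ for some $\lambda\in\K$. After replacing $\phi$ by $\phi+\lambda u^m$, the identification extends modulo $u^{m+1}$. We conclude by induction on $m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CL} F.~Chapoton and M.~Livernet, \emph{Pre-Lie algebras and the rooted trees operad}, Int. Math. Res. Not. (2001), no.~8, 395--408.

\bibitem{Dot} V.~Dotsenko, \emph{Algebraic structures of $F$-manifolds via pre-Lie algebras}, Ann. Mat. Pura Appl. \textbf{198} (2019), 517--527, arXiv:1706.07340.

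\bibitem{DK} V.~Dotsenko and A.~Khoroshkin, \emph{Homotopical rigidity of the pre-Lie operad}, arXiv:2002.12918.

\bibitem{GJ} E.~Getzler and J.~D.~S.~Jones, \emph{Operads, homotopy algebra and iterated integrals for double loop spaces}, arXiv:hep-th/9403055.

\bibitem{HM} C.~Hertling and Yu.~I.~Manin, \emph{Weak Frobenius manifolds}, Int. Math. Res. Not. (1999), no.~6, 277--286.

\bibitem{Hin} V.~Hinich, \emph{Homological algebra of homotopy algebras}, Comm. Algebra \textbf{25} (1997), 3291--3323.

\bibitem{Hin2} V.~Hinich, \emph{Deformations of homotopy algebras}, Comm. Algebra \textbf{32} (2004), 473--494.

\bibitem{KS} M.~Kontsevich and Y.~Soibelman, \emph{Deformations of algebras over operads and the Deligne conjecture}, in Conf\'erence Mosh\'e Flato 1999, Vol.~I, Kluwer, 2000, 255--307.

\bibitem{Lau} P.~Laubie, \emph{Hypertrees and embedding of the $\mathrm{FMan}$ operad}, arXiv:2401.17439.

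\bibitem{LV} J.-L.~Loday and B.~Vallette, \emph{Algebraic operads}, Grundlehren Math. Wiss. \textbf{346}, Springer, 2012.

\bibitem{Man} Yu.~I.~Manin, \emph{Mirrors, functoriality, and derived geometry}, arXiv:1708.02849.

\bibitem{Mar} M.~Markl, \emph{Models for operads}, Comm. Algebra \textbf{24} (1996), 1471--1500.

\bibitem{Mer} S.~A.~Merkulov, \emph{Operads, deformation theory and $F$-manifolds}, arXiv:math/0210478.

\bibitem{Oger} B.~Oger, \emph{Decorated hypertrees}, J. Combin. Theory Ser. A \textbf{120} (2013), 1871--1905.

\bibitem{TW} V.~Turchin and T.~Willwacher, \emph{Relative (non-)formality of the little cubes operads and the algebraic Cerf lemma}, arXiv:1409.0163.

\bibitem{Wil} T.~Willwacher, \emph{M.~Kontsevich's graph complex and the Grothendieck--Teichm\"uller Lie algebra}, Invent. Math. \textbf{200} (2015), 671--760, arXiv:1009.1654.

\bibitem{WilOr} T.~Willwacher, \emph{The oriented graph complexes}, Comm. Math. Phys. \textbf{334} (2015), 1649--1666.

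\end{thebibliography}

\end{document}
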